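# Quantum Late-Time Decay: Exact Channel Dependence and Negative Partial Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unstable state with several decay channels has one lifetime, but its partial decay rates have been proposed to follow different power laws at late times. We determine these laws, with their coefficients, in the multichannel Lee model, for any number of channels and for equal or different thresholds. The proposed law does not hold. A channel with a larger threshold exponent overshoots its branching ratio and then has a negative rate. After time averaging, the band of channels that open above a given energy also has a negative rate. Two such channels or bands have the same exponent and opposite signs. For the model used to interpret recent fluorescence data, the overshoot follows from an inequality valid at all times, in quantum mechanics (QM) and in quantum field theory (QFT). Positive, channel-dependent power laws do occur in photon arrival times. Behind a band-pass filter, however, their exponent exceeds 2, while three of the four reported exponents are smaller.

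## 1. Introduction

The survival probability $P(t)$ of an unstable state cannot remain exponential if its energy is bounded from below [1,2]. A spectral function that behaves as $E^\gamma$ at threshold gives $P\propto t^{-(2\gamma+2)}$ at late times, and hence a decay rate $-P'\propto t^{-(2\gamma+3)}$.

Power-law tails were observed in luminescence by Rothe *et al.* [3]. Giacosa *et al.* [4] recently found them in erythrosine B and eosine Y, with different exponents in two spectral bands. To explain this, they considered two channels with a common threshold and partial spectral functions $\rho_i\propto E^{\gamma_i}$, $\gamma_1<\gamma_2$. An approximate expansion of the channel probabilities $w_i(t)$ led them to the partial rates
$$
I_1\propto t^{-(2\gamma_1+3)},\qquad I_2\propto t^{-(\gamma_1+\gamma_2+3)}. \tag{1}
$$
Different thresholds and continuous bands were left open. A later paper [5] uses the band dependence to favour quantum decay over delayed fluorescence.

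On the theoretical side, an exact integral formula for $w_i(t)$ is given in Refs. [6,7], and a two-channel tunnelling model was solved numerically in Ref. [8]. The tail of the survival amplitude is known in the presence of a threshold resonance [9,10] and of two thresholds [11]. The total current can also be negative during short intervals [12]. To our knowledge, the late-time limit of the exact partial rates has not been obtained.

The aim of this work is to obtain it. We first derive a relation, valid at all times, that excludes Eq. (1) even as an intermediate regime (Theorem 1). We then find the law that replaces it, for a common threshold (Theorem 2) and for different thresholds (Theorem 3). Finally, we identify an observable that does have positive, channel-dependent tails (Theorem 4). All results are analytical, and experimental numbers are quoted from Ref. [4].

## 2. Multichannel decay: setup and results

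### 2.1 Setup

We set $\hbar=1$, measure energies from the lowest threshold, and write $x!$ for Euler's gamma function at $1+x$. There are finitely many channels. Channel $i$ opens at $E_i\ge0$ and has width $\Gamma_i(E)=2\pi J_i(E)$. A *band* is a set of channels. A band subscript denotes the sum over its members, and no subscript denotes the sum over all channels.

As in Ref. [7], the unstable state $|S\rangle$ evolves with the Lee Hamiltonian
$$
H=M|S\rangle\langle S|+H_c+\sum_i\big(|f_i\rangle\langle S|+|S\rangle\langle f_i|\big), \tag{2}
$$
where $H_c|E,i\rangle=E|E,i\rangle$ and $\langle E,j|f_i\rangle=\delta_{ij}\sqrt{J_i(E)}$. The self-energies, the propagator and the partial spectral functions are
$$
\Sigma_i(z)=\int\frac{J_i(E)\,dE}{z-E},\qquad G(z)=\frac1{z-M-\Sigma(z)},\qquad \rho_i=J_i|G|^2 . \tag{3}
$$
A real argument stands for $E+i0$, and $\Delta_i=\operatorname{Re}\Sigma_i$. We assume complete decay, meaning that $\rho$ is the whole energy distribution of $|S\rangle$.

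Put $A_i(t)=\int\rho_i e^{-iEt}dE$, so that $P=|A|^2$. The probability in channel $i$ and the partial rate are [7]
$$
w_i(t)=\int dE\,J_i(E)\left|\int_0^tA(t')e^{iEt'}dt'\right|^2,\qquad I_i=w_i' . \tag{4}
$$
They satisfy $P+\sum_iw_i=1$ and $w_i(\infty)=r_i$, where $r_i=\int\rho_i\,dE$ is the branching ratio.

### 2.2 A relation valid at all times

The first result needs no smoothness and no asymptotic expansion.

**Theorem 1.** *Suppose that the branching fraction of a band $L$ is a Stieltjes function,*
$$
\frac{\rho_L(E)}{\rho(E)}=\frac{J_L(E)}{J(E)}=\int_{(0,\infty)}\frac{d\mu(u)}{E+u},
$$
*with a nonzero positive measure $\mu$. Let $R_u(t)=\int\rho(E)(E+u)^{-1}e^{-iEt}dE$. Then, for every $t$,*
$$
r_L-w_L(t)=\int d\mu(u)\,\frac{|R_u(t)|^2}{R_u(0)}\;\ge\;\frac{|A_L(t)|^2}{r_L}. \tag{5}
$$

*Proof.* Let $Q=1-|S\rangle\langle S|$. The standard block inversion (Krein) formula reads
$$
\frac1{H+u}=Q\frac1{H_c+u}Q+\frac1{R_u(0)}\,\frac1{H+u}|S\rangle\langle S|\frac1{H+u}. \tag{6}
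$$
Take its expectation in $e^{-iHt}|S\rangle$. The left side is conserved and equals $R_u(0)$. Hence
$$
R_u(0)=\int dE\,\frac{J(E)}{E+u}\left|\int_0^tA(t')e^{iEt'}dt'\right|^2+\frac{|R_u(t)|^2}{R_u(0)} .
$$
Integrate against $d\mu(u)$. The left side becomes $r_L$ and the first term on the right becomes $w_L(t)$, which proves the identity. Since $\int d\mu\,R_u(t)=A_L(t)$, the inequality is that of Cauchy and Schwarz. ∎

The proof uses only Eq. (6) and the fact that the evolution is a unitary function of $H$. It therefore applies when $\Sigma$ needs a subtraction, in which case Eq. (6) defines $H$ [13]. It also applies to the QFT formula of Ref. [7]. That formula is the same construction in the variable $s-s_{th}$, with $e^{-iEt}$ replaced by $e^{-i\sqrt s\,t}$.

Now consider the model of Ref. [4]. There $\rho_i=a_iE^{\gamma_i}f(E)$, with a Breit–Wigner factor $f$ common to both channels. Put $\kappa=a_2/a_1$ and $\delta=\gamma_2-\gamma_1$. Matching Eq. (1) to the data requires $\delta=0.46$ for erythrosine and $\delta=0.33$ for eosine. For $0<\delta<1$, the discontinuity across the negative axis gives the familiar Cole–Cole representation
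$$
\frac{\rho_1}{\rho}=\frac1{1+\kappa E^\delta}=\frac1\pi\int_0^\infty\frac{\kappa u^\delta\sin\pi\delta}{1+2\kappa u^\delta\cos\pi\delta+\kappa^2u^{2\delta}}\,\frac{du}{E+u}. \tag{7}
$$
For $\delta=1$ the measure is a point mass. Theorem 1 thus applies, whatever the line shape $f$.

Let $\epsilon(t)=|A_2(t)/A(t)|$. Since $w_2-r_2=r_1-w_1-P$, we obtain
$$
w_2(t)-r_2\;\ge\;\left[\frac{(1-\epsilon(t))^2}{r_1}-1\right]P(t). \tag{8}
$$
This is an equality in the exponential limit, where $\epsilon=r_2$.

In the power-law domain $\epsilon\propto t^{-\delta}$. At any time with $\epsilon<1-\sqrt{r_1}$, channel 2 contains *more* than its final share of probability, so its rate must be negative later on. For small $\epsilon$ the excess is at least $(r_2/r_1-O(\epsilon))P$. The expansion behind Eq. (1) gives instead $|w_2-r_2|=O(\epsilon P)$. It therefore fails whenever $\epsilon$ is small, at intermediate as well as asymptotic times.

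### 2.3 Late times: common threshold

We need asymptotic relations that can be differentiated. Let $\mathcal D=x\,d/dx$.

- $F\simeq cx^\mu$ means $x^{-\mu}\mathcal D^kF\to c\mu^k$ as $x\to0^+$, for all $k\ge0$. The value $c=0$ is allowed.
- $F\simeq cx\ln(1/x)$ means $\mathcal D^kF/(x\ln(1/x))\to c$ for all $k$.
- $F=O_*(|x|^\mu)$ means $\mathcal D^kF=O(|x|^\mu)$ for all $k$.

By the Leibniz rule, such relations can be multiplied and divided as usual. From now on each $J_i(E_i+x)$ is smooth and positive for $x>0$, with
$$
J_i\simeq c_ix^{\alpha_i}\quad(c_i,\alpha_i>0),\qquad J_i=O_*(x^{-1-\eta})\ \text{ at infinity, for some }\eta>0. \tag{9}
$$
Among the channels that open at $E=0$, those with the smallest exponent $\alpha$ are called *leading*. The sum of their coefficients is $c$.

Let $m=M-\int J(E)\,dE/E$. For $u>0$,
$$
-\frac1{G(-u)}=m+u+u\int\frac{J(E)\,dE}{E(E+u)} .
$$
A bound state therefore exists if $m<0$, or if $m=0$ and $\alpha>1$. We leave aside the logarithmic borderline $m=0$, $\alpha=1$ [10]. Two cases remain: the *regular* case $m>0$, and the *critical* case $m=0$, $\alpha<1$, which is a threshold resonance. In both the decay is complete, since $\operatorname{Im}G^{-1}=\pi J>0$ for $E>0$.

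By Lemma 1 of the Appendix,
$$
G^{-1}\simeq-m\quad\text{(regular)},\qquad G^{-1}\simeq-\pi c\,(\cot\pi\alpha-i)\,E^\alpha\quad\text{(critical)}. \tag{10}
$$
The channels that open at zero thus have $\rho_i\simeq a_iE^{\gamma_i}$, with
$$
\gamma_i=\alpha_i,\quad a_i=\frac{c_i}{m^2}\quad\text{(regular)};\qquad
\gamma_i=\alpha_i-2\alpha,\quad a_i=\frac{c_i\sin^2\pi\alpha}{\pi^2c^2}\quad\text{(critical)}. \tag{11}
$$
We write $\rho\simeq aE^\gamma$. Lemma 2 then gives $A\sim a\,\gamma!\,(it)^{-1-\gamma}$.

Conversely, the spectral functions of Ref. [4], with a smooth high-energy form factor and $\gamma\neq0$, come from widths that satisfy Eq. (9); see the remark after Lemma 1. The divergent spectral function needed for the data is the critical case. Ref. [4] writes the same powers for the widths, but a divergent width gives $m=-\infty$ and a bound state. We therefore take its spectral functions as the input.

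**Theorem 2.** *Let all channels open at $E=0$, and put $Z_j=\int J_j\,dE/E^2$.*

*(a) Every channel $j$ that is not leading satisfies*
$$
I_j(t)\sim-2\lambda_j\,a^2\,\gamma!\,(\gamma+\theta_j)!\,\sin\frac{\pi\theta_j}2\;t^{-(2+2\gamma+\theta_j)}, \tag{12}
$$
*with $\theta_j$ and $\lambda_j>0$ given in Table 1. Hence $I_j<0$ and $w_j>r_j$ at all large times.*

*(b) Suppose instead that all channels are leading, with $J_i/E^\alpha$ smooth up to $E=0$. Put $p_i=J_i/J$. Then*
$$
I_i=-\big(b_i+o(1)\big)P',\qquad b_i=p_i(0)-m\,p_i'(0)-\int\frac{J_i-p_i(0)J}{E^2}\,dE . \tag{13}
$$

**Table 1.** Parameters of the late-time law (12).

| Case | Condition | $\theta_j$ | $\lambda_j$ |
|---|---|---|---|
| regular | $\alpha_j-\alpha<1$ | $\alpha_j-\alpha$ | $mc_j/c$ |
| regular | $\alpha_j-\alpha=1$ | $1$ | $mc_j/c+Z_j$ |
| regular | $\alpha_j-\alpha>1$ | $1$ | $Z_j$ |
| critical | $\alpha_j<1$ | $\alpha_j$ | $\pi c_j(\cot\pi\alpha-\cot\pi\alpha_j)$ |
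| critical | $\alpha_j=1$ | $1$ | $c_j\ln t$ |
| critical | $\alpha_j>1$ | $1$ | $Z_j$ |

*Proof.* The Schrödinger equation gives
$$
I_i=-2\operatorname{Im}\big(\bar A F_i\big),\qquad F_i(t)=\langle f_i|e^{-iHt}|S\rangle . \tag{14}
$$
We have $\langle f_i|(z-H)^{-1}|S\rangle=\Sigma_iG$. So $F_i$ is the Fourier transform of the real density $-\pi^{-1}\operatorname{Im}(\Sigma_iG)$, that is,
$$
F_i(t)=\int\rho\,\phi_i\,e^{-iEt}dE,\qquad \phi_i=\Delta_i+\frac{J_i}{J}\operatorname{Re}G^{-1},\qquad \sum_i\phi_i=E-M . \tag{15}
$$
Equations (14) and (15) hold for arbitrary thresholds.

A real multiple of $A$ in $F_i$ drops out of Eq. (14), so we may subtract $\phi_i(0)$. Suppose that
$$
\phi_i(E)-\phi_i(0)\simeq-\lambda E^\theta . \tag{16}
$$
The densities $\rho$ and $\rho\phi_i$ are smooth for $E>0$, and their derivatives are integrable at infinity. Lemma 2 gives
$$
F_i-\phi_i(0)A=-(\lambda+o(1))\,a\,(\gamma+\theta)!\,(it)^{-1-\gamma-\theta}.
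$$
Inserting this into Eq. (14) yields Eq. (12). For $\theta=1$ the result is $I_i=(\lambda+o(1))P'$. It remains to establish Eq. (16).

(a) In the regular case, the second term of $\phi_j$ is $\simeq-(mc_j/c)E^{\alpha_j-\alpha}$. By Lemma 1, $\Delta_j-\Delta_j(0)=O_*(E^\mu)$ for every $\mu<\min(\alpha_j,1)$. This is negligible if $\alpha_j-\alpha<1$. Otherwise $\alpha_j>1$, and $\Delta_j-\Delta_j(0)\simeq-Z_jE$. This gives the first three rows.

In the critical case, the second term of $\phi_j$ is $\simeq-\pi c_j\cot(\pi\alpha)E^{\alpha_j}$ by Eq. (10). Adding the three alternatives of Eq. (A.1) gives the last three rows. For $\alpha_j=1$, the factor $\ln(1/E)$ becomes $\ln t$ by Lemma 2. The coefficient in the fourth row is positive because the cotangent decreases on $(0,\pi)$. Finally, $w_j-r_j=-\int_t^\infty I_j\,dt'$.

(b) Write
$$
\phi_i=p_i(0)(E-M)+\big[\Delta_i-p_i(0)\Delta\big]+\big[p_i-p_i(0)\big]\operatorname{Re}G^{-1}.
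$$
The function $J_i-p_i(0)J$ satisfies Lemma 1 with exponent $\alpha+1>1$. Hence Eq. (16) holds with $\theta=1$ and $\lambda=-b_i$. ∎

In terms of the spectral functions, the exponent in Eq. (12) is
$$
\beta_j=\min\big\{\,2+\gamma_j+\max(\gamma,0),\ \ 3+2\gamma\,\big\}. \tag{17}
$$
It never exceeds the exponent of the total rate.

For two channels, $I_1=-P'-I_2$. Thus $I_1\sim-I_2$ if $\theta_2<1$, and $I_1\sim(1+\lambda_2)|P'|$ if $\theta_2=1$. **The two rates have the same exponent and opposite signs.** For example, matching Eq. (1) to erythrosine gives $\gamma_1=-0.72$ and $\gamma_2=-0.26$. With these values both exact rates fall as $t^{-1.56}$, and the second is negative.

Part (b) covers equal threshold exponents. There all channels share the exponent $3+2\gamma$, unless some $b_i$ is tuned to zero.

### 2.4 Late times: different thresholds and bands

With several thresholds, the rates contain beats at the threshold differences. We remove them with the average
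$$
\langle f\rangle(t)=\int W(v)f(vt)\,dv,
$$
where $W\ge0$ is smooth, is supported in $[1,2]$ and has unit integral.

Each distinct threshold $e$ contributes to the survival probability a term
$$
P_e(t)=C_e^2\,t^{-2-2\nu_e}.
$$
For $e=0$ we set $\nu_0=\gamma$ and $C_0=a\,\gamma!$. For $e>0$, let the channels opening at $e$ have total coupling $J_{(e)}\simeq c_{(e)}(E-e)^{\nu_e}$, and set $C_e=|G(e)|^2c_{(e)}\,\nu_e!$.

**Theorem 3.** *Divide the channels into two nonempty bands: $L$, with $E_i\le E_c$, and $U$, with $E_i>E_c$. Put $Z_U(e)=\int J_U\,dE/(E-e)^2$. Then*
$$
\begin{aligned}
\langle I_U\rangle&\sim-\sum_{e\le E_c}Z_U(e)\,\langle|P_e'|\rangle-\sum_{e>E_c}\Gamma_L(e)\,\langle P_e\rangle,\\
\langle I_L\rangle&\sim\ \ \sum_{e\le E_c}\big(1+Z_U(e)\big)\langle|P_e'|\rangle+\sum_{e>E_c}\Gamma_L(e)\,\langle P_e\rangle .
\end{aligned} \tag{18}
$$
*The same formulas hold, with only the term $e=0$, for a continuous band. Here we mean that the total $J$ satisfies Eq. (9) as a single channel, and that $J_U\le J$ is any nonzero, nonnegative measurable function vanishing below some $E_c>0$.*

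The proof is in the Appendix. Again the two bands have opposite signs and the same exponent. That exponent is the smallest of the numbers $3+2\nu_e$ with $e\le E_c$ and $2+2\nu_e$ with $e>E_c$. For two regular $s$-wave channels with different thresholds, the averaged partial rates go as $\pm t^{-3}$, while their sum goes as $t^{-4}$.

**Corollary.** *All partial rates can be nonnegative at late times only if all channels have the same threshold and the same threshold exponent.*

*Proof.* Two different thresholds give $\langle I_U\rangle<0$ by Theorem 3. With one threshold, a channel that is not leading has $I_j<0$ by Theorem 2. ∎

## 3. Interpretation of the results

### 3.1 Origin of the negative rates

The formulas display two effects. The first is dressing. The part of the state that is still undecayed carries a cloud of virtual quanta, with probability $Z_jP$ in channel $j$. This cloud disappears together with $P$, and contributes the rate $Z_jP'<0$.

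The second effect is transfer between channels. Slow quanta return to $|S\rangle$ and are emitted into another channel. At an upper threshold $e$, the returned probability $P_e$ decays into the open channels with their on-shell width $\Gamma_L(e)$. At a common threshold, the transfer produces the rows of Table 1 with $\theta_j<1$.

A counting rate cannot be negative. At late times, therefore, $w_i'$ cannot in general be identified with a fluorescence intensity.

### 3.2 Photon counting at late times

A distant detector sees the outgoing wave packet, whose amplitude in channel $i$ is $\sqrt{J_i(E)}\,G(E)$. Such a detector is known to register a tail different from that of $P$ [14].

Let $\omega=E-E_i$ be the photon energy. Let $T(\omega)$ be the transmission amplitude of the detector, assumed smooth and compactly supported. We adopt the standard filtered arrival-time density [15],
$$
N_i(t)=\frac1{2\pi}\left|\int dE\;T(E-E_i)\sqrt{J_i(E)}\,G(E)\,e^{-iEt}\right|^2, \tag{19}
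$$
where $t$ is the retarded time. The resonance pole of $G$ is common to all channels, and so is the lifetime.

**Theorem 4.** *(a) For a common threshold,*
$$
N_i(t)=\frac{a_i}{2\pi}\,\big[(\gamma_i/2)!\big]^2\,\big(|T(0)|^2+o(1)\big)\,t^{-(2+\gamma_i)} . \tag{20}
$$
*(b) For arbitrary thresholds, suppose that $T$ vanishes near $\omega=0$. Then*
$$
\langle N_i\rangle=\sum_{e>E_i}\big(|T(e-E_i)|^2+o(1)\big)\,\Gamma_i(e)\,\langle P_e\rangle+O(t^{-\infty}). \tag{21}
$$
*Without averaging, $N_i=O(t^{-2-2\nu})$, where $\nu=\min_{e>E_i}\nu_e>0$. If no threshold lies above $E_i$, then $N_i$ falls faster than every power.*

*Proof.* (a) By Eqs. (10) and (11), $\sqrt{J_i}\,G\simeq e^{i\varphi}\sqrt{a_i}\,E^{\gamma_i/2}$ with a constant phase $\varphi$. Apply Lemma 2.

(b) Now $T\sqrt{J_i}$ is smooth, so only the singularities of $G$ at thresholds $e>E_i$ contribute. By Eqs. (A.3) and (A.4), each adds
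$$
-2\pi i\,\big(T(e-E_i)+o(1)\big)\sqrt{J_i(e)}\,A^e(t)
$$
to the integral, where $|A^e|^2\sim P_e$. This gives the bound. Cross terms between thresholds average out, as in the proof of Theorem 3. ∎

Part (a) is a valid form of the channel dependence sought in Ref. [4]. Each channel has a positive tail with its own exponent $2+\gamma_i$. Every finite list of exponents above 1 can be realized, provided the smallest is not exactly 2.

This tail, however, consists of photons with $\omega\sim1/t$, which an optical band-pass filter removes. Part (b) then applies, and the exponent exceeds 2. The measurements of Ref. [4] used such filters and gave:

| Dye | Band 1 | Band 2 |
|---|---|---|
| Erythrosine B | $1.559\pm0.014$ | $2.019\pm0.017$ |
| Eosine Y | $1.512\pm0.019$ | $1.845\pm0.051$ |

Three of these values lie below 2. They cannot be asymptotic threshold tails of an emitter obeying Eqs. (2) and (9).

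## 4. Conclusions

We have obtained the exact late-time law for multichannel decay. Equations (12) and (18) replace Eq. (1), and they include different thresholds and continuous bands. Unequal thresholds or threshold exponents always force some partial rate to become negative. For the two-channel model of Ref. [4], inequality (8) shows that the overshoot is present at finite times, in both QM and QFT. Positive channel-dependent tails belong to the arrival-time densities, Eqs. (20) and (21).

Theorems 2–4 concern an isolated emitter in QM with power-law thresholds. They omit the logarithmic cases $\gamma=0$ and $m=0$, $\alpha=1$. Theorem 4 is asymptotic, so it does not exclude transient power laws or effects of the solvent. We do not question the measured tails or propose another origin for them. Their band dependence, however, is not explained by the partial rates of the multichannel decay law, as assumed in Refs. [4,5].

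## Appendix – Details of the derivations

The two lemmas are versions of standard estimates [16], included in the form that we use.

**Lemma 1.** *Let $J$ be real, zero for $x<0$ and smooth for $x>0$. Assume $J\simeq cx^\alpha$ with $\alpha>0$, and $J=O_*(x^{-1-\eta})$ at infinity. Then its self-energy $\Sigma(x)$ is smooth for $x\ne0$ and is $O_*(|x|^{-1})$ at infinity. Near zero, $\Sigma$ is a polynomial plus $O_*(|x|^\mu)$ for every $\mu<\alpha$. As $x\to0^+$,*
$$
\Delta(x)-\Delta(0)\simeq
\begin{cases}
\pi c\cot(\pi\alpha)\,x^\alpha,&\alpha<1,\\
-c\,x\ln(1/x),&\alpha=1,\\
-x\int J(y)\,y^{-2}dy,&\alpha>1 .
\end{cases} \tag{A.1}
$$

*Proof.* Let $n$ be an integer with $-1\le n<\alpha$, and let $\pm$ be the sign of $x$. Expanding $1/(x-y)$ and putting $y=|x|v$ gives
$$
\Sigma(x)+\sum_{k=0}^nx^k\int\frac{J(y)\,dy}{y^{k+1}}=(\pm1)^{n+1}\int_0^\infty\frac{J(|x|v)\,dv}{v^{n+1}(\pm1-v+i0)} . \tag{A.2}
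$$
On the right, $\mathcal D$ acts only on $J$, and $\mathcal D^kJ$ obeys the hypotheses with coefficient $c\alpha^k$. It therefore suffices to estimate the integral itself. The pole at $v=1$ is controlled by one further derivative. This also proves smoothness for $x\neq0$.

For $0\le n<\mu<\min(\alpha,n+1)$, we have $|\mathcal D^kJ(y)|\le C_ky^\mu$ for all $y>0$. The integral is then $O(|x|^\mu)$. Choosing $n<\alpha\le n+1$ proves the polynomial expansion. Choosing $n=1$ proves the third line of Eq. (A.1).

For $\alpha<1$, take $n=0$ and use dominated convergence, together with
$$
\mathrm{PV}\!\int_0^\infty \frac{v^{\alpha-1}}{1-v}\,dv=\pi\cot\pi\alpha .
$$
For $\alpha=1$, again take $n=0$. The regions $y<2x$ and $y>1$ contribute $O(x)$. The rest is $-x\int_{2x}^1J\,y^{-2}dy+O(x)$, which gives the second line.

At infinity take $n=-1$. The region $|y-x|>|x|/2$ contributes $O(|x|^{-1})$, and its complement contributes $O(|x|^{-1-\eta})$. ∎

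*Remark.* Suppose that smooth positive functions $\rho_i\simeq a_iE^{\gamma_i}$ are given, with $\int\rho\,dE=1$ and $\rho_i=O_*(E^{-3-\eta})$ at infinity. Apply the same argument to $G(z)=\int\rho\,dE/(z-E)$. For $\gamma>0$ it gives $G\simeq G(0)<0$. For $-1<\gamma<0$, Eq. (A.2) with $n=-1$ gives $G\simeq\pi a(\cot\pi\gamma-i)E^\gamma$. Also $EG\to1$ at infinity, and $G$ has no real zero. The Nevanlinna representation of $1/G$ is therefore Eq. (3), and the functions $J_i=\rho_i/|G|^2$ satisfy Eq. (9).

**Lemma 2.** *Let $\chi$ be smooth, compactly supported and equal to 1 near zero. Let $F$ be smooth for $x\neq0$, and let $\mu>-1$. If $F=O_*(|x|^\mu)$, then $\int\chi Fe^{-ixt}dx=O(t^{-1-\mu})$. If $F$ vanishes for $x<0$ and $F\simeq cx^\mu$, then*
$$
\int\chi Fe^{-ixt}dx=(c+o(1))\,\mu!\,(it)^{-1-\mu}.
$$
*An extra factor $\ln(1/x)$ gives an extra factor $\ln t$. These relations may be differentiated in $t$.*

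*Proof.* Put $x=v/t$, and split the integral with a fixed smooth cutoff at $|v|\approx1$. In the outer part, integrate by parts $k>\mu+1$ times. After extracting $t^{-1-\mu}$, the integrands are bounded by $C|v|^\mu$ in the inner part and by $C|v|^{\mu-k}$ in the outer part. This proves the bound.

Dominated convergence reduces the second statement to the pure power, for which the Abel-summed integral is $\int_0^\infty v^\mu e^{-iv}dv=\mu!\,i^{-1-\mu}$. For the logarithm, divide also by $\ln t$; the bounds acquire a factor $1+|\ln v|$. Differentiation in $t$ multiplies $F$ by $-ix$, which preserves the hypotheses. ∎

**Proof of Theorem 3.**

*Step 1: separation of thresholds.* Choose smooth cutoffs $\chi_e$ with disjoint compact supports, each equal to 1 near its threshold. Define $A^e$ and $F_i^e$ by inserting $\chi_e$ into the integrals for $A$ and $F_i$. The remaining parts have smooth densities with integrable derivatives, and so are $O(t^{-\infty})$.

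For $e\ne e'$, the product $\overline{A^e}F_i^{e'}$ contains only frequencies bounded away from zero. Its average is $O(t^{-\infty})$, because $W$ is smooth. Thus, for either band $B$,
$$
\langle I_B\rangle=\sum_e\langle I_B^e\rangle+O(t^{-\infty}),\qquad I_B^e=-2\operatorname{Im}\big(\overline{A^e}F_B^e\big).
$$
The sum rule in Eq. (15) gives $I_L^e+I_U^e=-\partial_t|A^e|^2$.

*Step 2: the amplitudes $A^e$.* For $e=0$, Lemma 2 applies directly. For $e>0$, put $x=E-e$ and let $\Sigma_{(e)}$ be the self-energy of $J_{(e)}$. By Lemma 1, $\Sigma_{(e)}$ is a polynomial plus a remainder $Y=O_*(|x|^{\mu_0})$, with $\mu_0<\nu_e$ as close to $\nu_e$ as we wish. Hence $G^{-1}=g-Y$, where $g$ is smooth and $g(0)=1/G(e)\ne0$. From
$$
G=\frac1g+\frac Y{g^2}+\frac{Y^2}{g^2(g-Y)}
$$
we obtain
$$
G=\text{smooth}+G(e)^2\,\Sigma_{(e)}+O_*(|x|^\mu),\qquad \mu=\min(\mu_0+1,\,2\mu_0)>\nu_e . \tag{A.3}
$$

For each integer $k\geq0$, the function $x^k\bar\Sigma_{(e)}$ continues analytically into the lower half-plane with polynomial growth. Its Fourier transform therefore vanishes for $t>0$. Inserting $\chi_e$ changes that transform by $O(t^{-\infty})$. Since $\Sigma_{(e)}=\bar\Sigma_{(e)}-2\pi iJ_{(e)}$, it follows that
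$$
\frac i{2\pi}\int\chi_e\,x^k\,\Sigma_{(e)}\,e^{-iEt}dE=\int\chi_e\,x^kJ_{(e)}\,e^{-iEt}dE+O(t^{-\infty}). \tag{A.4}
$$
Now use $\rho=\frac i{2\pi}(G-\bar G)$ and Lemma 2. They give
$$
A^e\sim G(e)^2\,c_{(e)}\,\nu_e!\;e^{-iet}\,(it)^{-1-\nu_e},
$$
and, with $k=1$, the corresponding relation for the derivative of $e^{iet}A^e$. For every threshold we therefore have $|A^e|^2\sim P_e$ and $\partial_t|A^e|^2\sim P_e'$.

*Step 3: thresholds $e>E_c$.* Here $\Sigma_L$ is smooth near $e$. So $\Sigma_LG$ has the expansion (A.3), with $G(e)^2$ replaced by $\Sigma_L(e)G(e)^2$. The argument of Step 2 gives $F_L^e=(\Sigma_L(e)+o(1))A^e$, and hence
$$
I_L^e\sim-2\operatorname{Im}\Sigma_L(e)\,P_e=\Gamma_L(e)P_e .
$$
Since $\Gamma_L(e)>0$ and $P_e'=o(P_e)$, the sum rule gives $I_U^e\sim-\Gamma_L(e)P_e$.

*Step 4: thresholds $e\le E_c$.* Here $J_U$ vanishes on the support of $\chi_e$. So $\phi_U=\Sigma_U$ is real and smooth there, and equals $\Sigma_U(e)-Z_U(e)x$ plus $x^2$ times a smooth function. By Lemma 2,
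$$
F_U^e=\Sigma_U(e)A^e-Z_U(e)\,(i\partial_t-e)A^e+o(|A^e|/t).
$$
It follows that $I_U^e\sim Z_U(e)P_e'$. The sum rule then gives $I_L^e\sim-(1+Z_U(e))P_e'$.

All contributions to a given band have the same sign, so no cancellation occurs. Summing them proves Eq. (18).

*Step 5: continuous bands.* Now $A=A^0+O(t^{-\infty})$, and we may take $\chi_0$ supported below $E_c/3$. Split the integral for $F_U$ with a smooth cutoff that equals 1 on $[0,E_c/2]$ and is supported below $E_c$. The low-energy part equals $F_U^0+O(t^{-\infty})$, and Step 4 applies to it. The other part has an integrable density supported above $E_c/2$. Its product with $\overline{A^0}$ averages to $O(t^{-\infty})$, as in Step 1. The formula for $I_L$ follows from $I_L=-P'-I_U$. ∎
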